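\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\title{Non-negatively curved torus manifolds, one sphere at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wiemeler showed that every simply connected torus manifold with an invariant metric of non-negative curvature is equivariantly diffeomorphic to a product of spheres divided by a free linear torus action. We give a short inductive proof which constructs the spheres one by one and does not use the orbit space. We also give a short proof of his homeomorphism classification of rationally elliptic torus manifolds with vanishing odd-degree integral cohomology.
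\end{abstract}

\maketitle

\section{Introduction}

Few classes of non-negatively curved manifolds are understood up to diffeomorphism. One of them consists of simply connected torus manifolds. By a torus manifold we mean a closed connected orientable smooth manifold \(M\) of dimension \(2n\) on which a torus \(T\) of rank \(n\) acts smoothly, effectively and with a fixed point. The main purpose of this note is to give a simple proof of the following theorem of Wiemeler \cite[Theorem 1.2]{W}.

\begin{theorem}[Theorem \ref{thm:curv}]\label{thm:A}
A simply connected torus manifold with an invariant metric of non-negative sectional curvature is equivariantly diffeomorphic to \(Z/K\), where \(Z\) is a product of spheres and \(K\) is a torus acting freely and linearly on \(Z\).
\end{theorem}

Here \(K\) lies in a maximal torus \(G\) of the product of the rotation groups of the spheres, and \(T\) acts on \(Z/K\) through an isomorphism \(T\cong G/K\). The dimension of \(K\) is the number of odd-dimensional spheres.

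By an independent argument we also reprove the other main result of that paper \cite[Theorem 1.1]{W}.

\begin{theorem}[Theorem \ref{thm:ell}]\label{thm:B}
A simply connected rationally elliptic torus manifold \(M\) with \(H^{\mathrm{odd}}(M;\Z)=0\) is homeomorphic to such a quotient \(Z/K\).
\end{theorem}

The proof of Theorem \ref{thm:A} in \cite{W} starts from Spindeler's decomposition of \(M\) into two disc bundles \cite{Sp} and then takes four steps. The action is shown to be locally standard, with all faces of \(M/T\) discs. The face poset is found by a long case analysis. A theorem of Davis \cite{D} determines \(M/T\) as a smooth manifold with corners. Finally \(M\) is recovered from \(M/T\) by means of a shelling.

Later work offers alternatives to single steps. The combinatorial problem is treated for polytopes by Yu and Masuda \cite{YM}, and through coverings of graphs by Goertsches and Wiemeler \cite{GW}. The last step is covered by the classification theorems in \cite{W2} and \cite{KK}. The extensions of Theorem \ref{thm:A} in \cite{ES} and \cite{DES} again pass through the orbit space.

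We keep Spindeler's theorem, which we quote and do not reprove, and dispense with all four steps. That theorem gives \(M=D(F)\cup D(N)\), where \(F\) has codimension two and is fixed by a circle. Our observation is that \(M\) is then a free circle quotient of the sphere bundle \(S(\nu\oplus\C)\), where \(\nu\) is the normal bundle of \(N\). The manifold \(N\) is a smaller non-negatively curved torus manifold \(B\), or a circle bundle over one. By induction \(B\) is a quotient of a \(2\)-connected product of spheres. Over this product the sphere bundle in question becomes trivial, and its fibre is the next sphere.

Several ingredients are borrowed. The circle quotient is the smooth version of Lerman's symplectic cut \cite{L}. In positive curvature \(N\) is an orbit, and this case goes back to Grove and Searle \cite{GS}. The two alternatives for \(N\) and the generator of \(\pi_1(N)\) appear in the proof of \cite[Lemma 6.3]{W}, where they serve to study \(M/T\). We prove what we need of them.

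For Theorem \ref{thm:B} we read off the face poset from a factorization of the Hilbert series of the face ring. For simplicial complexes, the relation between ellipticity and disjoint minimal non-faces is known from \cite{BBCG}. We then build an \(h\)-cobordism from \(M\) to the model. Contractible fillings of homology spheres, which we use for this, also underlie \cite{D} and \cite[Section 3]{W}.

Section \ref{sec:pre} collects elementary facts on quotients of products of spheres. Theorem \ref{thm:A} is proved in Section \ref{sec:curv} and Theorem \ref{thm:B} in Section \ref{sec:ell}.

\section{Preliminaries}\label{sec:pre}

Let \(p\) be a fixed point of a torus manifold \(M\). Since the action is effective, \(T_pM\) is a sum of \(n\) complex lines, and \(T\) is a product of \(n\) circles, each rotating one line with weight one and fixing the others. We call these the \emph{coordinate circles} at \(p\). If \(H\) is a product of \(j\) of them, then the component of \(M^H\) through \(p\) is a torus manifold of dimension \(2(n-j)\) for \(T/H\). It is totally geodesic in every invariant metric.

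We also use that a compact group acts trivially on a connected manifold if it fixes a point and the tangent space at that point. Unit sphere bundles and unit spheres are denoted by \(S(\cdot)\).

\begin{definition}
Let \(T\) be any torus and \(X\) a \(T\)-manifold. A \emph{linear model} of \(X\) consists of
\begin{itemize}
\item an epimorphism of tori \(G\to T\) with connected kernel \(K\),
\item a product \(Z=S(V_1)\times\dots\times S(V_r)\), \(r\geq0\), where the \(V_i\) are orthogonal \(G\)-representations of real dimension at least four,
\item a smooth \(G\)-equivariant map \(Z\to X\) which is a principal \(K\)-bundle.
\end{itemize}
\end{definition}

Note that \(Z\) is \(2\)-connected. The second part of the next lemma rests on a special case of the classification of equivariant line bundles \cite{HY}, for which we give a direct argument.

\begin{lemma}\label{lem:model}
Suppose that the \(T\)-manifold \(X\) has a linear model \((G,K,Z)\).
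\begin{enumerate}
\item If \(\tilde T\to T\) is an epimorphism of tori, then \(X\) has a linear model as a \(\tilde T\)-manifold, with the same \(K\) and \(Z\).
\item Let \(\xi\to X\) be an orthogonal sum of equivariant Hermitian line bundles and possibly of the trivial bundle \(X\times\R\). If \(\xi\) has real rank \(d\geq4\), then \(S(\xi)\) has a linear model \((G,K,Z\times S^{d-1})\).
\item If a circle \(\Delta\subset T\) acts freely on \(X\), then the \(T/\Delta\)-manifold \(X/\Delta\) has a linear model \((G,\tilde K,Z)\) with \(\dim\tilde K=\dim K+1\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), replace \(G\) by the fibre product \(G\times_T\tilde T\). It is an extension of \(\tilde T\) by \(K\), hence a torus. For (3), let \(\tilde K\) be the preimage of \(\Delta\) in \(G\). It is a torus for the same reason, and it acts freely on \(Z\).

For (2), let \(L\) be a \(G\)-equivariant Hermitian line bundle over \(Z\), and choose an invariant unitary connection. Its curvature form is exact because \(H^2(Z;\R)=0\), and by averaging it has an invariant primitive. Subtracting this primitive gives an invariant flat unitary connection. As \(Z\) is simply connected, the parallel sections form a one-dimensional \(G\)-representation \(U\), and evaluation \(Z\times U\to L\) is an equivariant isometry.

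So the pullback of \(\xi\) to \(Z\) is \(Z\times V\) for an orthogonal \(G\)-representation \(V\). The resulting map \(Z\times S(V)\to S(\xi)\) is a pullback of the principal \(K\)-bundle \(Z\to X\).
\end{proof}

\section{Non-negatively curved torus manifolds}\label{sec:curv}

We prove Theorem \ref{thm:A} in the following form.

\begin{theorem}\label{thm:curv}
Every simply connected torus manifold \(M\) with an invariant metric of non-negative sectional curvature has a linear model in which \(\dim K\) is the number of odd-dimensional factors of \(Z\). In such a model \(G\) is a maximal torus of \(\prod_iSO(V_i)\).
\end{theorem}

Our geometric input is the following case of Spindeler's theorem on fixed point homogeneous manifolds. It is the same statement that is quoted as Theorem 6.2 in \cite{W}, restricted to circle actions.

\begin{theorem}[{\cite[Theorem 3.28 and Lemma 3.30]{Sp}}]\label{thm:sp}
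Let a torus \(T\) act effectively and isometrically on a closed connected non-negatively curved manifold \(M\). Let \(S\subset T\) be a circle and \(F\) a component of \(M^S\) of codimension two. Then there is a closed smooth \(T\)-invariant submanifold \(N\) and a \(T\)-equivariant diffeomorphism
\begin{equation}\label{eq:dec}
M\cong D(F)\cup_E D(N).
\end{equation}
Here \(D(F)\) and \(D(N)\) are the normal disc bundles with their linear \(T\)-actions, glued along \(E=\partial D(F)\cong\partial D(N)\).
\end{theorem}

Let \(M\) be as in Theorem \ref{thm:curv}, with \(n\geq2\). Choose a fixed point \(p\) and write \(T=S\times T'\), where \(S\) is one coordinate circle at \(p\) and \(T'\) is the product of the others. Let \(F\) be the component of \(M^S\) through \(p\), and identify \(M\) with the right-hand side of \eqref{eq:dec}.

We regard \(S\) as the unit circle in \(\C\). It acts on the normal bundle of \(F\) by scalar multiplication, so \(E\to F\) is a principal \(S\)-bundle. In particular \(E\) and \(N\) are connected. Let \(\nu\) be the normal bundle of \(N\), so that \(E=S(\nu)\). Put
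\[
P=S(\nu\oplus\C),\qquad \Delta=\{(s,s^{-1});\ s\in S\}\subset T\times S,
\]
and let \(T\times S\) act on \(\nu\oplus\C\) by \((t,s)(v,z)=(tv,sz)\). We identify \((T\times S)/\Delta\) with \(T\) by \((t,s)\mapsto ts\).

\begin{lemma}\label{lem:cut}
The circle \(\Delta\) acts freely on \(P\), and \(P/\Delta\) is equivariantly diffeomorphic to \(M\). For every \(y\in N\), the loop \(s\mapsto sy\), \(s\in S\), generates \(\pi_1(N,y)\).
\end{lemma}

\begin{proof}
Dividing by \(|z|\) and by \(|v|\), respectively, identifies the subsets \(\{|v|\leq|z|\}\) and \(\{|v|\geq|z|\}\) of \(P\) with \(D(N)\times S\) and \(E\times D^2\). Consider the maps
\begin{align*}
D(N)\times S&\to D(N),& (w,u)&\mapsto uw,\\
E\times D^2&\to D(F),& (e,\zeta)&\mapsto \zeta e.
\end{align*}
The first uses the action of \(S\), and the second uses scalar multiplication in the normal bundle of \(F\). Both are principal \(\Delta\)-bundles, both are equivariant, and they agree on \(E\times S\). Hence \(P/\Delta\) is glued from \(D(N)\) and \(D(F)\) by the same map as \(M\). By uniqueness of equivariant collars, \(P/\Delta\cong M\).

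Since \(M\) is simply connected, \(\pi_1(P)\) is generated by any \(\Delta\)-orbit. The bundle \(P\to N\) has connected fibres, so it is surjective on fundamental groups. It maps a \(\Delta\)-orbit in \(P\) to a loop \(s\mapsto sy\), and \(y\) can be prescribed.
\end{proof}

\begin{lemma}\label{lem:N}
There is a simply connected totally geodesic invariant submanifold \(B\subsetneq M\), which is a torus manifold for a quotient of \(T\), such that one of the following holds for some \(j\geq1\).
\begin{enumerate}
\item \(N=B\), and \(\nu\) is a sum of \(j\) equivariant Hermitian line bundles.
\item \(S\) acts freely on \(N\), the quotient \(N/S\) is equivariantly diffeomorphic to \(B\), and \(\nu\) is a sum of \(N\times\R\) and \(j\) equivariant Hermitian line bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
Take \(x\in E\) in the fibre over \(p\), and let \(y\) be its projection to \(N\). Both points are fixed by \(T'\).

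Suppose first that \(S\) fixes \(y\), so that \(y\in M^T\). Then \(\nu_y\) is the sum of \(j\geq1\) of the \(n\) lines in \(T_yM\), and \(T_yN\) is the sum of the others. Let \(H\) be the product of the \(j\) corresponding coordinate circles at \(y\). It acts trivially on \(T_yN\), hence on \(N\). By dimension, \(N\) is the component of \(M^H\) through \(y\). It is simply connected by Lemma \ref{lem:cut}, and the weights of \(H\) split \(\nu\) into \(j\) invariant line bundles. This is case (1).

Suppose now that \(S\) does not fix \(y\). The radial segments from \(p\) to \(x\) and from \(x\) to \(y\) are fixed by \(T'\). Therefore, as \(T'\)-representations,
\[
T_yN\oplus\nu_y\cong T_pM\cong\R^2\oplus\C^{n-1},
\]
where \(\R^2\) is trivial and \(\C^{n-1}\) is standard. The lines of \(\C^{n-1}\) are pairwise inequivalent real representations, so each lies in \(T_yN\) or in \(\nu_y\). Both summands contain a non-zero \(T'\)-fixed vector, namely the velocity of \(s\mapsto sy\) and the vector \(x\). Hence, for some \(j\geq0\),
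\[
\nu_y\cong\R\oplus\C^j,\qquad T_yN\cong\R\oplus\C^{n-1-j}.
\]
Let \(H\subset T'\) be the product of the \(j\) coordinate circles which rotate \(\C^j\). As before, \(H\) acts trivially on \(N\). Its weights split \(\nu\) into the real line bundle \(\ell=\nu^H\) and \(j\) invariant complex line bundles.

The generator \(s\mapsto sy\) of \(\pi_1(N)\) lifts to the closed loop \(s\mapsto sx\) in the double covering \(S(\ell)\to N\). So this covering is trivial. Both sheets are invariant because \(T\) is connected, and thus \(\ell\cong N\times\R\) equivariantly. Since \(E=S(\nu)\) is connected, we must have \(j\geq1\).

Let \(N_+\subset E\) be the sheet containing \(x\). It is equivariantly diffeomorphic to \(N\), so \(S\) acts freely on \(N\). Put \(B=N_+/S\subset E/S=F\). This is a closed connected submanifold of dimension \(2(n-1-j)\), which contains \(p\) and is fixed by \(S\times H\). By dimension, it is the component of \(M^{S\times H}\) through \(p\). It is simply connected because \(\pi_1(N)\) is generated by a fibre of \(N\to B\). This is case (2).
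\end{proof}

For example, the round metrics lead to case (1) on \(\C P^n\), with \(N\) a point, and to case (2) on \(S^{2n}\), with \(N\) a circle.

\begin{proof}[Proof of Theorem \ref{thm:curv}]
We use induction on \(n\). For \(n\leq1\), the manifold is a point or \(S^2=S^3/S^1\). Let \(n\geq2\). The manifold \(B\) of Lemma \ref{lem:N} is non-negatively curved, so it has a linear model with \(\dim K\) equal to the number of odd-dimensional factors. By Lemma \ref{lem:model}(1) we may view this as a model for the action of \(T\), or for the action of \(T\times S\) through \(T\).

In case (1), apply Lemma \ref{lem:model}(2) to the \((T\times S)\)-bundle \(\nu\oplus\C\) over \(B\). This gives a linear model of \(P\) with one new factor \(S^{2j+1}\). Lemma \ref{lem:model}(3) then gives a linear model of \(M\cong P/\Delta\), and \(\dim K\) increases by one.

In case (2), \(\Delta\) acts freely on \(N\). So \(\xi=(\nu\oplus\C)/\Delta\) is a \(T\)-equivariant vector bundle over \(B\). It is the sum of \(B\times\R\) and \(j+1\) Hermitian line bundles, and \(M\cong P/\Delta=S(\xi)\). Lemma \ref{lem:model}(2) gives a linear model of \(M\) with one new factor \(S^{2j+2}\) and the same \(K\).

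In both cases \(k=\dim K\) is again the number of odd-dimensional factors. Finally, \(G\) acts effectively on \(Z\), because \(T\) acts effectively on \(M\) and \(K\) acts freely on \(Z\). Its dimension \(n+k\) equals \(\frac12(\dim Z+k)\), which is the rank of \(\prod_iSO(V_i)\).
\end{proof}

\section{Rationally elliptic torus manifolds}\label{sec:ell}

Nothing from Sections \ref{sec:pre} and \ref{sec:curv} is needed for the second theorem.

\begin{theorem}\label{thm:ell}
If a simply connected torus manifold \(M\) is rationally elliptic and \(H^{\mathrm{odd}}(M;\Z)=0\), then \(M\) is homeomorphic to a product of spheres divided by a free linear torus action.
\end{theorem}

We recall what Masuda and Panov \cite{MP} prove when \(H^{\mathrm{odd}}(M;\Z)=0\). The action is locally standard, and \(Q=M/T\) is a nice manifold with corners whose faces, including \(Q\), are acyclic \cite[Theorem 9.3]{MP}. Let \(F_1,\dots,F_m\) be its facets. For \(A\subset\{1,\dots,m\}\) put \(F_A=\bigcap_{i\in A}F_i\), with \(F_\emptyset=Q\). The faces are the components of the \(F_A\).

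Let \(\lambda\colon T^m\to T\) map the \(i\)-th circle isomorphically to the circle which fixes the preimage of \(F_i\). Then \(\lambda\) is injective on the coordinate subtorus \(T^A\) whenever \(F_A\neq\emptyset\). Moreover \(M\) is homeomorphic to
\[
M(Q)=(Q\times T)/\!\sim,
\]
where one divides \(T\) by \(\lambda(T^A)\) over a point lying in exactly the facets \(F_i\), \(i\in A\) \cite[Lemma 4.5]{MP}.

Finally, \(H_T^*(M;\Q)\) is free over \(H^*(BT;\Q)\), with quotient \(H^*(M;\Q)\), and it is isomorphic to the face ring of \(Q\) \cite[Sections 2, 5 and 7]{MP}. We write the face ring as
\[
R=\bigoplus_{a\in\mathbb N^m}H^0(F_{\supp a};\Q)\,t^a,\qquad \deg t_i=2,
\]
where locally constant functions are multiplied after restriction. The usual generator attached to a component of \(F_A\) corresponds to its indicator function times \(t^A=\prod_{i\in A}t_i\). The usual basis of monomials along chains of faces then corresponds to the basis of indicator functions times \(t^a\).

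Let \(\Delta^d\) be the \(d\)-simplex and \(\Sigma^d=S^{2d}/T^d\). For \(d\geq2\), the \(d\) facets of \(\Sigma^d\) have two points in common, and all other intersections of facets are connected.

\begin{lemma}\label{lem:poset}
Let \(M\) be as in Theorem \ref{thm:ell}. There is a partition of \(\{1,\dots,m\}\) into sets \(A_k\) and \(B_l\), each with at least two elements, such that \(Q\) has the face poset of
\[
Q'=\prod_k\Sigma^{|A_k|}\times\prod_l\Delta^{|B_l|-1}.
\]
\end{lemma}

\begin{proof}
By Halperin's theorem \cite[Section 32]{FHT}, the rational cohomology ring of a simply connected elliptic space with positive Euler characteristic is a complete intersection. Since \(H^*(M;\Q)\) is the quotient of \(R\) by a regular sequence, \(R\) is a complete intersection too. Hence every minimal homogeneous system of relations for \(R\) is a regular sequence \cite[Theorems 2.3.3 and 2.3.4]{BH}.

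The algebra \(R\) is generated in square-free multidegrees, and the facets are connected. So it has a minimal generating set consisting of \(t_1,\dots,t_m\) and elements \(y_k\in H^0(F_{A_k};\Q)\,t^{A_k}\) with \(|A_k|\geq2\). Let \(I\subset\Q[t,y]\) be the ideal of relations and \(\mathfrak m\) the ideal generated by the variables. Then \(I\subset\mathfrak m^2\).

In \(R\), the element \(y_k^2\) is \(t^{A_k}\) times an element of the same multidegree as \(y_k\). This gives a relation which is congruent to \(y_k^2\) modulo \(\mathfrak m^3\). These relations are linearly independent modulo \(\mathfrak mI\subset\mathfrak m^3\). So they extend to a minimal multihomogeneous generating set of \(I\). Let \(\beta_l\in\mathbb N^m\) be the multidegrees of its remaining members.

Let \(c_A\) be the number of components of \(F_A\). We compute the multigraded Hilbert series of \(R\) from its definition and from this regular sequence. After multiplication by \(\prod_i(1-t_i)\) we obtain
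\begin{equation}\label{eq:hilb}
\sum_Ac_A\prod_{i\in A}t_i\prod_{i\notin A}(1-t_i)=\prod_k(1+t^{A_k})\prod_l(1-t^{\beta_l}).
\end{equation}
The left side has degree at most one in each variable. Hence \(t^{\beta_l}=t^{B_l}\) for sets \(B_l\), and all the \(A_k\) and \(B_l\) are pairwise disjoint. Setting every \(t_i\) equal to \(u\) turns the left side into \((1-u)^{m-n}\sum_ib_{2i}(M)u^i\), which has degree \(m\). So these sets cover \(\{1,\dots,m\}\).

Now evaluate \eqref{eq:hilb} at the indicator vector of \(A\). If \(A\) contains some \(B_l\), we get \(c_A=0\). In particular \(|B_l|\geq2\). Otherwise \(c_A=2^e\), where \(e\) is the number of \(A_k\) contained in \(A\). In this case consider the map
\[
\pi_0(F_A)\to\prod_{A_k\subset A}\pi_0(F_{A_k}).
\]
The \(t_i\) and \(y_k\) generate \(R\), so every locally constant function on \(F_A\) factors through this map. It is therefore injective. Both sides have \(2^e\) elements, so it is bijective.

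Thus a face of \(Q\) amounts to a set \(A\) containing no \(B_l\), together with a choice of one of the two components of \(F_{A_k}\) for each \(A_k\subset A\). Passing to a larger face means shrinking \(A\) and keeping the remaining choices. This is the face poset of \(Q'\).
\end{proof}

We label the facets of \(Q'\) accordingly and define \(M(Q')\) with the same \(\lambda\). The next lemma takes the place of \cite[Theorem 3.4]{W}. It uses two standard results. Every closed topological manifold with the integral homology of a sphere bounds a compact contractible topological manifold \cite[Corollary 9.3C and Section 11.1]{FQ}. A compact simply connected topological \(h\)-cobordism of dimension at least six is a product \cite[Essay III]{KS}.

\begin{lemma}\label{lem:hcob}
\(M(Q)\) and \(M(Q')\) are homeomorphic.
\end{lemma}

\begin{proof}
If \(n\leq2\), then \(Q\) is a point, an interval or a polygon, and the isomorphism of face posets is induced by a homeomorphism. Let \(n\geq3\). We use integral \v Cech cohomology, so that excision holds for all compact pairs.

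For each face \(C\) of \(Q\), with partner \(C'\) in \(Q'\), we construct a compact contractible manifold \(\hat C\) with boundary
\[
Y=C\cup\partial_0\hat C\cup C',\qquad\text{where }\partial_0\hat C=\bigcup_{D\subsetneq C}\hat D .
\]
We start from \(Q\sqcup Q'\) and attach the \(\hat C\) in order of increasing dimension. Two properties are maintained.
\begin{enumerate}
\item Locally, the space built so far is homeomorphic, face by face, to a union of faces of some \(\R^a\times[0,\infty)^b\). The faces \(C\), \(\hat C\), \(C'\) have the incidences of \(C\times\{0\}\), \(C\times[0,1]\), \(C\times\{1\}\) in \(Q\times[0,1]\).
\item The inclusions of \((C,\partial C)\) and \((C',\partial C')\) into \((\hat C,\partial_0\hat C)\) induce isomorphisms in cohomology.
\end{enumerate}

Suppose that \(\hat D\) has been built for all proper faces \(D\) of \(C\). By (1), \(Y\) is locally of the form \(\R^a\times\partial([0,\infty)^c)\), so it is a closed manifold. Adding one face at a time, we see from (2), excision and the five lemma that \(\partial C\) and \(\partial C'\) include into \(\partial_0\hat C\) by cohomology isomorphisms. Hence \(C\cup\partial_0\hat C\) is acyclic. Since \(C'\) is a disc, \(Y\) is a homology sphere.

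Let \(\hat C\) be a compact contractible manifold bounded by \(Y\). Property (2) holds by the five lemma. Property (1) is preserved because \(Y\) has a collar in \(\hat C\), and
\[
\partial([0,\infty)^c)\times[0,\infty)\to[0,\infty)^c,\qquad(w,\tau)\mapsto w+\tau(1,\dots,1),
\]
is a homeomorphism. This completes the construction.

Form \(W=(\hat Q\times T)/\!\sim\), using the facets \(\hat F_i\) and \(\lambda\). By (1), \(W\) is a compact topological \((2n+1)\)-manifold with boundary \(M(Q)\sqcup M(Q')\). Filter \(M(Q)\) and \(W\) by adding the preimages of the faces \(C\) and \(\hat C\) one at a time. For a component \(C\) of \(F_A\), the relative cohomology groups are those of
\[
(C,\partial C)\times T/\lambda(T^A)\quad\text{and}\quad(\hat C,\partial_0\hat C)\times T/\lambda(T^A).
\]
So, by (2), \(M(Q)\to W\) induces an isomorphism in cohomology, and hence in homology. The same holds for \(M(Q')\).

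The quotient map \(\hat Q\times T\to W\) is trivial on \(\pi_1\), since \(\hat Q\) is contractible and the torus over a vertex is collapsed to a point. It therefore lifts to the universal covering of \(W\). Its fibres are connected, so the lift descends to a section of that covering. Thus \(W\) is simply connected. The same argument applies to \(M(Q')\), and \(M(Q)\) is simply connected by assumption. Hence \(W\) is a simply connected \(h\)-cobordism of dimension at least seven, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
Let \(T^m\) act coordinatewise on
\[
Z=\prod_kS(\C^{A_k}\oplus\R)\times\prod_lS(\C^{B_l}).
\]
The orbit space is \(Q'\), and the points whose complex coordinates are real and non-negative form a section. The isotropy groups are the \(T^A\) with \(F_A\neq\emptyset\), so \(K=\ker\lambda\) acts freely. If \(A\) is the set of facets at a vertex, then \(\lambda\) maps \(T^A\) isomorphically onto \(T\). Hence \(K\cong T^m/T^A\) is a torus. The section identifies \(Z/K\) with \(M(Q')\), which is homeomorphic to \(M\) by Lemma \ref{lem:hcob}.
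\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCG} A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, \emph{On the rational type of moment-angle complexes}, arXiv:1206.2173.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{D} M. W. Davis, \emph{When are two Coxeter orbifolds diffeomorphic?}, arXiv:1306.6046.

\bibitem{DES} Z. Dong, C. Escher and C. Searle, \emph{Almost isotropy-maximal manifolds of non-negative curvature}, arXiv:1811.01493.

\bibitem{ES} C. Escher and C. Searle, \emph{Torus actions, maximality, and non-negative curvature}, arXiv:1506.08685.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Springer, 2001.

\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{GW} O. Goertsches and M. Wiemeler, \emph{Non-negatively curved GKM orbifolds}, arXiv:1802.05871.

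\bibitem{GS} K. Grove and C. Searle, \emph{Positively curved manifolds with maximal symmetry-rank}, J. Pure Appl. Algebra \textbf{91} (1994), 137--142.

\bibitem{HY} A. Hattori and T. Yoshida, \emph{Lifting compact group actions in fiber bundles}, Japan. J. Math. \textbf{2} (1976), 13--25.

\bibitem{KK} Y. Karshon and S. Kuroki, \emph{Classification of locally standard torus actions}, arXiv:2507.15004.

\bibitem{KS} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton University Press, 1977.

\bibitem{L} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem{MP} M. Masuda and T. Panov, \emph{On the cohomology of torus manifolds}, Osaka J. Math. \textbf{43} (2006), 711--746.

\bibitem{Sp} W. Spindeler, \emph{\(S^1\)-actions on 4-manifolds and fixed point homogeneous manifolds of nonnegative curvature}, Ph.D. thesis, M\"unster, 2014; revised version arXiv:1510.01548. See also arXiv:1510.01908.

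\bibitem{W} M. Wiemeler, \emph{Torus manifolds and non-negative curvature}, J. Lond. Math. Soc. (2) \textbf{91} (2015), 667--692; arXiv:1401.0403.

\bibitem{W2} M. Wiemeler, \emph{Smooth classification of locally standard \(T^k\)-manifolds}, arXiv:2011.10460.

\bibitem{YM} L. Yu and M. Masuda, \emph{On descriptions of products of simplices}, arXiv:1609.05761.

\end{thebibliography}

\end{document}
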